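# Almost-Linear-Time Tensor Method with Error Bounds for the Edwards-Anderson Spin Glass Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tensor renormalization group (TRG) methods perform well on the two-dimensional Edwards-Anderson model, but they carry no error bound and can return a negative partition function. We give a deterministic tensor network method whose output is always positive. Assuming only that correlations decay exponentially on average, we prove that its error at bond dimension $D$ is at most $\exp[-c(\log D)^2/\log\log D]$, uniformly in the system size. It computes $\log Z$, all magnetizations and all nearest-neighbor correlations of a typical $N$-spin instance to accuracy $1/\mathrm{poly}(N)$ in time $N^{1+o(1)}$. We prove the decay for the symmetric $\pm J$ model with arbitrary fields and $\beta\le0.71$, at every positive temperature in a sufficiently strong random field, and on the Nishimori line for $\beta\le0.88$. These ranges extend well into the Griffiths phase, where uniform mixing assumptions fail.

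## I. INTRODUCTION

The square-lattice Edwards-Anderson (EA) model [1] is a standard test for tensor network algorithms. Without fields, Pfaffians and nested dissection give its partition function in $O(N^{3/2})$ operations. With fields the problem is NP-hard [2].

Wang, Qin and Zhou [3] adapted the TRG [4] to this model and obtained the free energy together with all local marginals. Their evidence for its accuracy is numerical, and they found negative partition functions at low temperature. Zhu and Katzgraber [5] traced such failures to cancellations in finite precision. Later contraction schemes [6] are either exact and exponentially slow, or have no a priori error bound for this model.

Rigorous algorithms rely on strong spatial mixing, a zero-free region, or decay of loop corrections [7–9]. The deterministic ones cost $N(N/\epsilon)^{C}$ for accuracy $\epsilon$, which corresponds to an error $D^{-c}$. Randomized ones reach $(N/\epsilon)^{2-c}$ [10]. Decay that holds only for typical instances has been used to obtain polynomial time for random tensor networks [11].

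Strong spatial mixing fails for the zero-field spin glass once $\beta$ exceeds the Onsager value $0.4407$. A typical sample then contains ferromagnetic squares of side $\propto\sqrt{\log N}$, and the influence of their boundaries does not decay.

This paper obtains a faster rate under a weaker assumption. There are two new steps.

First, we show that decay for boundary conditions chosen *independently* of the disorder implies decay for *all* boundary conditions at once, in ratio form. The distinction is a known difficulty for spin glasses [12]. Alexander [13] obtained the ratio form for nonrandom planar models, starting from uniform mixing.

Second, we replace the singular value truncation by a truncation in the number of blocks present, which tolerates rare badly mixing regions. It builds on inclusion-exclusion over clusters [14] and on Baker's shifting of cuts [15].

Section II defines the model and states the main theorem. Section III gives the coarse-graining procedure, and Sec. IV derives the marginals and the partition function from it. Section V proves the decay in explicit ranges. Section VI discusses the limitations. The first step above is proved in Appendix A.

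## II. THE MODELS

### A. The Edwards-Anderson model

Let $\Lambda$ be the periodic $L\times L$ lattice, with $L\ge3$ and $N=L^2$. Distances are in the maximum norm. For $U\subset\Lambda$, let $Z_U$ and $\mu_U$ be the partition function and Gibbs measure of

$$H_U=-\sum_{(uv)\subset U}J_{uv}\sigma_u\sigma_v-\sum_{v\in U}h_v\sigma_v$$

at inverse temperature $0<\beta<\infty$. Each coupling is $+1$ with probability $p\ge1/2$ and $-1$ otherwise. All couplings and fields are independent, and the fields may be nonrandom. We write $\mathbb E$ for the disorder average, $\|\cdot\|$ for total variation distance, and $t=\tanh\beta$.

The model is *on the Nishimori line* [16] if $t=2p-1$ and each field law satisfies $P(-h)=e^{-2\beta h}P(h)$. Zero field is included.

Our assumption says that deleting a site barely affects distant spins.

**Condition (D).** There are $A,\gamma>0$ with the following property. Let $X\subset U$ be nonrandom, and let $v\in U$ be at distance at least $r\ge1$ from $X$. Let $W(\sigma_X)>0$ depend at most on the disorder inside $X$, and put $\nu_U\propto W\mu_U$. Then the marginals on $X$ satisfy

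$$\mathbb E\,\big\|\nu_U|_X-\nu_{U\setminus v}|_X\big\|\le Ae^{-\gamma r}.\tag{1}$$

On the Nishimori line we require this only for $W=1$.

Below, constants depend only on $\beta,A,\gamma$. We count arithmetic operations, given $e^\beta$ and the numbers $e^{\beta h_v}$.

**Theorem 1.** Assume (D), let $0<\epsilon<1/2$, and put $k=\log(N/\epsilon)$. A deterministic algorithm using

$$N\exp\big(C\sqrt{k\log k}\,\big)\tag{2}$$

operations returns $\tilde Z>0$ and estimates of all $\langle\sigma_v\rangle$ and all nearest-neighbor $\langle\sigma_u\sigma_v\rangle$. With probability at least $1-\epsilon$ over the disorder, $\log\tilde Z$ and all these estimates have error at most $\epsilon$.

Run instead with a large bond dimension $D$, it costs $ND^{O(1)}$ and satisfies

$$\frac1N\,\mathbb E\,|\log\tilde Z-\log Z|\le\exp\Big[-c\,\frac{(\log D)^2}{\log\log D}\Big].\tag{3}$$

The left side of Eq. (3) is the error measured in Ref. [3]. The proof applies to any nonrandom $U\subset\Lambda$, so it also covers open boundaries.

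### B. Tensor networks

A *contour* is the outermost layer of sites of a rectangle. Take two nested contours $\Gamma,\Gamma'$, and fix their spins to $\omega,\tau$. Contracting the network between them gives a positive matrix $K(\omega,\tau)$. Its distance from rank one is

$$\chi(\Gamma,\Gamma')=\max_{\omega,\omega',\tau,\tau'}\log\frac{K(\omega,\tau)K(\omega',\tau')}{K(\omega,\tau')K(\omega',\tau)} .$$

The *annulus* of a rectangle $b$ consists of the sites at distance $1,\dots,w$ from $b$. Appendix A proves the following statement.

**Proposition 2.** Assume (D). There are $c,w_0>0$ such that the following holds for $w\ge w_0$, $L\ge10w$, and any rectangle $b$ with sides at most $2w$. If the annulus of $b$ is restricted to any nonrandom set $U$, its inner and outer contours satisfy

$$\mathbb P(\chi>\eta)\le\eta,\qquad \eta=e^{-cw}.$$

## III. TENSOR COARSE-GRAINING PROCEDURE

Let $k$ be large. Let $V$ be a nonrandom set of sites within distance $\ell=\Theta(k)$ of a site $v$. Let $g>0$ be a function of the spins of $V$ within distance 1 of $v$. We compute $Z_V\langle g\rangle_V$ to relative error $e^{-k}$, except with probability $e^{-k}$.

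### A. Blocks and normalization

Choose the smallest $w\ge\max(w_0,3)$ for which $\eta\le[1000(2\ell+1)^2]^{-100}$. Then $w=\Theta(\log k)$. If $L<10w$, the transfer matrix solves the problem in $e^{O(w)}$ operations.

Otherwise, cut $\Lambda$ into a grid of blocks with sides in $[w,2w]$, so that one block $b_0$ contains the $3\times3$ square around $v$. Keep $b_0$ and the blocks that meet $V$. Their number is $M\le(2\ell+1)^2$. Write $\mathcal N_1(b)$ and $\mathcal N_2(b)$ for the $3\times3$ and $5\times5$ groups of blocks centered at $b$. The annulus of $b$ lies in $\mathcal N_1(b)$.

For a set $T$ of blocks, let $Z(T)$ be the partition function of the sites of $V$ in those blocks, with the factor $g$ inserted if $b_0\in T$. Denote the corresponding average by $\langle\cdot\rangle_T$. We want $Z(\mathrm{all})$.

Order the blocks, and let $T_b$ be the set of blocks of $T\cap\mathcal N_1(b)$ that precede $b$. Define

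$$Y(T)=\prod_{b\in T}\frac{Z(T_b\cup b)}{Z(T_b)},\qquad F(T)=\frac{Z(T)}{Y(T)}.\tag{4}$$

Each factor of $Y$ is computed exactly in $e^{O(w)}$ operations.

Call $b$ *good* if $b\notin\mathcal N_1(b_0)$ and its annulus has $\chi\le\eta$ for each of the at most $2^8$ ways of keeping its neighbors. Otherwise call it *bad*, and let $B$ be the number of bad blocks. The algorithm does not need to identify them.

For $b\notin T$, let $f(\omega)$ be the partition function of $b$ with the adjacent spins fixed to $\omega$. Then $Z(T\cup b)/Z(T)=\langle f\rangle_T$. At most $8w$ bonds leave $b$, so $f$ varies by a factor at most $e^{16\beta w}$.

If $b$ is good, we condition on the outer contour $\tau$ of its annulus:

$$\frac{Z(T\cup b)}{Z(T)}=\langle R_b(\tau)\rangle_T,\qquad R_b(\tau)=\frac{\sum_\omega f(\omega)K(\omega,\tau)}{\sum_\omega K(\omega,\tau)} .$$

By the definition of $\chi$, the function $R_b$ varies by a factor at most $e^\eta$.

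Both $f$ and $R_b$ depend on $T$ only through $T\cap\mathcal N_1(b)$. Now build $Z(T)$ one block at a time and compare with Eq. (4). Each good block contributes at most $\eta$ to $|\log F(T)|$, and each bad block at most $16\beta w$. Since $M\eta\le1$,

$$F_*^{-1}\le F(T)\le F_*,\qquad F_*=e^{1+16\beta wB}.\tag{5}$$

### B. Truncation

Put $\hat F(S)=\sum_{T\subset S}(-1)^{|S\setminus T|}F(T)$, so that $F(\mathrm{all})=\sum_S\hat F(S)$. Our approximation is $Y(\mathrm{all})F_n$, where

$$F_n=\sum_{|S|\le n}\hat F(S)=\sum_{j\le\min(n,M)}P_j\sum_{i=0}^{n-j}(-1)^i\binom{M-j}{i},\qquad P_j=\sum_{|T|=j}F(T).\tag{6}$$

To bound the discarded terms, call $b$ *regular* if all blocks in $\mathcal N_2(b)$ are good. Let $b\notin T$ be regular. The ratio $y_b=Y(T\cup b)/Y(T)$ depends only on $T'=T\cap\mathcal N_2(b)$, and

$$y_b=\frac{Z(T'\cup b)}{Z(T')}\cdot\frac{F(T')}{F(T'\cup b)} .$$

The first factor is within $e^{\pm\eta}$ of every value of $R_b$. Both values of $F$ are within $e^{\pm25\eta}$ of 1. Hence $u_b=R_b/y_b-1$ satisfies $|u_b|\le100\eta$ for every $\tau$.

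Call blocks *separated* if their mutual distances in the block grid are at least 3. Let $S_0$ be a separated set of regular blocks, disjoint from $T$. Their annuli are disjoint, so the Markov property gives, for $S'\subset S_0$,

$$Z(T\cup S')=Z(T)\Big\langle\prod_{b\in S'}R_b\Big\rangle_T,\qquad Y(T\cup S')=Y(T)\prod_{b\in S'}y_b .$$

The alternating sum over $S'$ therefore factorizes:

$$\sum_{S'\subset S_0}(-1)^{|S_0\setminus S'|}F(T\cup S')=F(T)\Big\langle\prod_{b\in S_0}u_b\Big\rangle_T .\tag{7}$$

Put $\theta=\min\{1/50,\,c/(6400\beta)\}$, and suppose that $B\le\theta n$. At most $25B$ blocks are not regular. A greedy choice in any $S$ with $|S|>n$ thus finds a separated regular set $S_0$ with $|S_0|\ge|S|/50$. Summing Eq. (7) with signs over $T\subset S\setminus S_0$ gives

$$|\hat F(S)|\le2^{|S|}F_*(100\eta)^{|S|/50}.$$

There are at most $M^j$ sets of size $j$, and $2M(100\eta)^{1/50}\le\eta^{1/100}\le1/2$. With Eq. (5),

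$$\Big|\frac{F_n}{F(\mathrm{all})}-1\Big|\le F_*^2\,\eta^{n/100}\le e^{2-cwn/200}.\tag{8}$$

It remains to bound $B$. A block outside $\mathcal N_1(b_0)$ is bad with probability at most $256\eta$, and these events are independent for separated blocks. If $B>\theta n\ge18$, at least $\theta n/50$ separated blocks outside $\mathcal N_1(b_0)$ are bad. Hence

$$\mathbb P(B>\theta n)\le(256M\eta)^{\theta n/50}\le e^{-c\theta wn/100}.\tag{9}$$

For $n=\lceil Ck/w\rceil$ with $C$ large, both (8) and (9) are at most $e^{-k}$. Thus $n=\Theta(k/\log k)$.

### C. Contraction

Listing the sets $T$ in Eq. (6) would cost $e^{O(k)}$. We instead compute $P_j$ as a tensor network. Each block is either absent or carries a spin configuration, and all weights, including the factors of $1/Y$, are local.

Put $q=\lceil\sqrt n\rceil$, and group the columns of blocks into classes by their index modulo $q$. Give each present block of class $i$ a formal weight $z_i$, and discard monomials of degree above $n$. Then $P_j$ is the sum of the coefficients of degree $j$. There are at most $(n+1)^q$ monomials.

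For each monomial, choose a class whose exponent is at most $n/q\le q$. Enumerate three things:

1. the present blocks of that class;
2. which of their neighbors are present;
3. the spins on the leftmost column of sites of each block chosen in item 1.

There are at most $[(M+1)2^{8+2w}]^q$ choices. Each choice determines the factors of $Y$ attached to the chosen class. It also cuts the network into independent vertical strips, each less than $2q$ blocks wide.

Contract each strip row by row. The open index holds at most three rows of spins and three rows of presence variables, twice over if the strip is periodic. It therefore takes $e^{O(qw)}$ values. Multiply the polynomials of the strips, read off the required coefficient, and sum over the choices.

The largest bond dimension $D$, including the polynomial index, and the total cost are both bounded by

$$\exp\big[O\big(q(w+\log M+\log n)\big)\big]=\exp\big[O(\sqrt{k\log k})\big].\tag{10}$$

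All these contractions involve only nonnegative numbers. Subtraction occurs only in Eq. (6).

## IV. MARGINAL PROBABILITIES AND THE PARTITION FUNCTION

Every required quantity reduces to averages $\langle g\rangle_U$, with $g$ supported within distance 1 of a site $v$. For magnetizations and correlations, take $g=2+\sigma_v$ and $g=2+\sigma_u\sigma_v$. For the partition function, add the sites one at a time and use

$$\frac{Z_{U\cup v}}{Z_U}=2\cosh(\beta h_v)\,\langle g\rangle_U,\qquad g=\frac{\cosh\beta\big(h_v+\sum_{u\in U,\,u\sim v}J_{uv}\sigma_u\big)}{\cosh\beta h_v}.\tag{11}$$

There are $4N$ averages in all. In each, $g_0^{-1}\le g\le g_0$ with $g_0=\max(3,e^{4\beta})$.

Let $V$ be the part of $U$ at distance less than $\ell$ from $v$. Delete the at most $8\ell$ sites at distance exactly $\ell$, one at a time. By (D),

$$\mathbb E\,|\langle g\rangle_U-\langle g\rangle_V|\le8g_0\ell Ae^{-\gamma(\ell-1)}\le e^{-2k}$$

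for a suitable $\ell=\Theta(k)$.

Apply Sec. III once with $g$ and once with $g=1$. Take the ratio, and clip it to $[g_0^{-1},g_0]$; if the denominator is not positive, return 1. By Markov's inequality, the error in $\langle g\rangle_U$ is $O(e^{-k})$ except with probability $3e^{-k}$. Every estimated factor in Eq. (11) is positive, so $\tilde Z>0$ for every instance.

Taking $k=\log(N/\epsilon)+C$ and a union bound proves the first part of Theorem 1. The clipped estimates are bounded, so each also has mean error $O(e^{-k})$. Solving Eq. (10) for $k$ in terms of $D$ gives Eq. (3). ∎

## V. RANGE OF VALIDITY

Let $\kappa_0\le2.679193$ be the connective constant of the square lattice [17]. Let $\rho\in(0,\infty]$ be an upper bound on the probability densities of the fields, with $\rho=\infty$ if there is none. Put

$$a=\min(t^2,2\rho),\qquad\kappa=(6p-2)\,a .$$

**Theorem 3.** Condition (D) holds, with constants independent of $L$, if $\kappa\kappa_0<1$. It also holds on the Nishimori line if $(2p-1)^2<1/2$.

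Theorem 1 is therefore unconditional in the following cases.

| Couplings | Fields | Range |
|---|---|---|
| $p=1/2$ | arbitrary | $\beta\le0.71$ |
| any $p\ge1/2$ | arbitrary | $(6p-2)\tanh^2\beta\le0.373$ |
| $p=1/2$ | Gaussian, standard deviation $\ge2.14$ | all finite $\beta$ |
| Nishimori line | zero or Nishimori | $p<(2+\sqrt2)/4$, which includes $\beta\le0.88$ |

We do not claim these thresholds as new. The first is the Bethe-lattice criterion [18] with the connective constant in place of the branching number, and we derive it by adapting the recursion of Ref. [7]. The last is the information-percolation threshold [19].

### A. Self-avoiding walk bound

Condition on the disorder inside $X$. For a set $U'\supset X$ and a site $u\in U'\setminus X$, let $P_u^\pm$ be the law of $\sigma_X$ under $\nu_{U'}$ given $\sigma_u=\pm1$. Define

$$I(u,U')=\sup\,\mathbb E\,\big\|\sqrt{P_u^+}-\sqrt{P_u^-}\big\|_2^2 ,$$

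where the supremum is over additional nonrandom fields.

Suppose that $u$ has at most three neighbors $u_i$ in $U'$, none of them in $X$. We claim that

$$I(u,U')\le\kappa\sum_iI(u_i,U'\setminus u).\tag{12}$$

Let $\Psi(s)$ be the square root of the law of $\sigma_X$ when $u$ is deleted and fields $s_i=\pm1$ are added at the $u_i$. With $J=(J_{uu_i})_i$, we have $\sqrt{P_u^\pm}=\Psi(\pm J)$. The function $\Psi$ does not depend on $J$. Let $s^i$ denote $s$ with its $i$th sign flipped, and put $d_i=\max_s\mathbb E\|\Psi(s)-\Psi(s^i)\|_2^2$.

Generate each $J_{uu_i}$ by freezing it to $+1$ with probability $2p-1$, and otherwise drawing a fair sign. To pass from $J$ to $-J$, flip the frozen signs one at a time, and then flip all the fair signs together.

The mean square of the last step is at most the sum of $d_i$ over the fair signs. This is Enflo's inequality [20]. In the Walsh expansion, a set of indices has weight at most 4 in the joint flip, and weight 4 times its size in the sum of the single flips.

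The expected number of steps is at most $1+3(2p-1)=6p-2$. By Cauchy-Schwarz, $I(u,U')\le(6p-2)\sup\sum_id_i$.

To bound $d_i$, let $m=\tanh(\lambda+\beta h_{u_i})$ be the magnetization of $u_i$ when $s_i$ is set to zero. Here $\lambda$ does not depend on $h_{u_i}$. For $s_i=\pm1$, the law of $\sigma_X$ is $p_\pm P_{u_i}^++(1-p_\pm)P_{u_i}^-$, where

$$p_\pm=\frac{(1+m)(1\pm t)}{2(1\pm tm)},\qquad\psi:=p_+-p_-=\frac{t(1-m^2)}{1-t^2m^2}\le t .$$

Direct substitution gives $(1\pm t)^2/p_\pm+(1\mp t)^2/(1-p_\pm)=4t/\psi$. Cauchy-Schwarz then gives, for $x,y\ge0$,

$$\sqrt{p_\pm x+(1-p_\pm)y}\ \ge\ \tfrac12\sqrt{\psi/t}\,\big[(1\pm t)\sqrt x+(1\mp t)\sqrt y\big].$$

The two square roots on the left have sum at least $\sqrt{\psi/t}\,(\sqrt x+\sqrt y)$, and their squares differ by $\psi(x-y)$. Their difference is thus at most $\sqrt{t\psi}\,|\sqrt x-\sqrt y|$.

The laws $P_{u_i}^\pm$ do not depend on $h_{u_i}$. Since $\int\psi\,d\lambda=2\beta$, the average of $t\psi$ over $h_{u_i}$ is at most $a$. Therefore $d_i\le a\,I(u_i,U'\setminus u)$, which proves Eq. (12).

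Iterating Eq. (12), and using $I\le2$, gives $I(u,U')\le2\kappa^jc_j$ whenever $\mathrm{dist}(u,X)>j$. Here $c_j$ counts the $j$-step self-avoiding walks from a site of $\mathbb Z^2$.

Finally, take $r\ge2$ in Eq. (1) and condition on the couplings at $v$. The law $\nu_U|_X$ is a mixture of two laws. Each arises from $\nu_{U\setminus v}|_X$ by changing the fields at the at most four neighbors $u$ of $v$. One such change moves the law by at most $\|P_u^+-P_u^-\|\le\|\sqrt{P_u^+}-\sqrt{P_u^-}\|_2$.

The left side of Eq. (1) is therefore at most $8\sqrt{2\kappa^{r-2}c_{r-2}}$. Since $c_j^{1/j}\to\kappa_0$, this decays exponentially when $\kappa\kappa_0<1$.

### B. The Nishimori line

Draw a uniform configuration $\sigma^*$, and let $\mathcal O_U$ consist of the gauge-transformed variables $J_{uv}\sigma_u^*\sigma_v^*$ and $h_v\sigma_v^*$ in $U$. The posterior of $\sigma^*_U$ given $\mathcal O_U$ is the Gibbs measure with this disorder. Consequently, every gauge-invariant function $\Phi$ of spins and disorder obeys Nishimori's identity

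$$\mathbb E\langle\Phi\rangle=\mathbb E\,\Phi(\sigma\equiv1).\tag{13}$$

Relative entropy is gauge invariant. Writing $\mathcal I$ for mutual information and $\partial v$ for the neighbors of $v$ in $U$, the data processing inequality gives

$$\mathbb E\,\mathrm{KL}\big(\mu_U|_X\,\big\|\,\mu_{U\setminus v}|_X\big)=\mathcal I(\sigma_X^*;\mathcal O_U\mid\mathcal O_{U\setminus v})\le\mathcal I(\sigma_X^*;\sigma^*_{\partial v}\mid\mathcal O_{U\setminus v}).$$

We apply the general information-percolation theorem of Polyanskiy and Wu (Sec. 3 of Ref. [19]). For independent binary labels and conditionally independent observations, it states that

$$\mathcal I(\sigma^*_S;\sigma^*_{S'}\mid\mathcal O)\le\log2\sum_{u\in S}\mathbb P(u\leftrightarrow S').$$

In this percolation, each observation is open with probability equal to its contraction coefficient. For a coupling this is $(2p-1)^2$, and observations of a single site connect nothing.

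Below $1/2$, connection probabilities on the square lattice decay exponentially [21]. Pinsker's inequality then gives Eq. (1) for $W=1$. ∎

## VI. DISCUSSIONS AND CONCLUSION

The method computes the same quantities as the TRG of Ref. [3], with a proved error bound and a positive partition function. Its error falls faster than any power of $D$. To our knowledge, it is the first almost-linear-time approximation of these quantities for typical spin glass instances in the Griffiths phase. In zero field it is also asymptotically faster than the exact Pfaffian method.

There are limits. The guarantee is probabilistic over the disorder, and the constants are large and not optimized. We have made no numerical tests. Zero temperature and three dimensions are not covered, and we give no new estimate of the multicritical point.

For $p=1/2$ the correlation length is believed to be finite at every positive temperature. We have not proved (D) in that whole range. If it holds there, Theorem 1 applies without change.

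## APPENDIX A: FACTORIZATION OF THE ANNULUS MATRIX

We prove Proposition 2. All sets are intersected with $U$. Everything lies in a square of side $4w$, so every contour has at most $16w$ sites.

### 1. Thin annuli

Fix $r\ge2$, and put $m=2r^2+1$ and $s=mr$. Take a rectangle whose sides are multiples of $m$, and surround it by $s$ rings of $m\times m$ boxes. Each ring has at most $16w/m$ boxes. Let $\Gamma$ be the contour of the rectangle, and $\Gamma'$ the contour just outside the last ring.

We show that, for every $\delta>0$, there are $r$ and $c_\delta>0$ such that for large $w$,

$$\mathbb P\big(\chi(\Gamma,\Gamma')>\delta w\big)\le e^{-c_\delta w}.\tag{A1}$$

*One box.* Call the outermost layer of a box its *frame*. Each ring has a middle contour, which meets each of its boxes in $m$ sites. In box $j$, let $\Delta_j$ consist of those at distance at least $2r$ from the frame. At most $4r$ are left out.

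Let $Q_j$ be the marginal on $\Delta_j$ of the free model on the sites of the box farther than $r$ from its frame. Define

$$\phi_j(\sigma)=\big\|\mu(\sigma_{\Delta_j}\in\cdot\mid\sigma_{\text{frame}})-Q_j\big\|\in[0,1],\qquad\Phi=\sum_j\phi_j .$$

The function $\phi_j$ involves only the disorder in box $j$.

Let $\mu^0$ be the free measure on the union of the rings, and put $\nu_j\propto\mu^0\exp(\sum_{i<j}\phi_i)$. Apply (D), with $X$ consisting of $\Delta_j$ and all sites not in the interior of box $j$. Delete the at most $4m$ interior sites at distance $r$ from the frame. After the deletion, $\sigma_{\Delta_j}$ has law $Q_j$ and is independent of the rest of $X$.

Now $\langle\phi_j\rangle_{\nu_j}$ is the distance between $\nu_j|_X$ and the product of $Q_j$ with the marginal of $\nu_j$ on $X\setminus\Delta_j$. The triangle inequality gives

$$\mathbb E\langle\phi_j\rangle_{\nu_j}\le\zeta:=8mAe^{-\gamma r}.$$

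*All boxes.* Since $e^x\le1+2x$ on $[0,1]$,

$$\mathbb E\log\langle e^\Phi\rangle_{\mu^0}=\sum_j\mathbb E\log\langle e^{\phi_j}\rangle_{\nu_j}\le32\zeta sw/m.\tag{A2}$$

On the Nishimori line we obtain (A2) using only $W=1$. Each $\phi_j$ is gauge invariant, so Eq. (13) gives $\mathbb E\phi_j(\sigma\equiv1)=\mathbb E\langle\phi_j\rangle_{\mu^0}\le\zeta$. By Eq. (13) and independence, $\mathbb E\langle e^\Phi\rangle_{\mu^0}=\prod_j\mathbb Ee^{\phi_j(\sigma\equiv1)}\le\prod_j(1+2\zeta)$. Jensen's inequality gives (A2).

Let $\mu^\xi$ be the measure on the rings with boundary spins $\xi=(\omega,\tau)$. At most $32w$ bonds meet the boundary, so $\mu^\xi\le e^{64\beta w}\mu^0$. Jensen's inequality and (A2) now control all boundary conditions at once:

$$\mathbb E\max_\xi\langle\Phi\rangle_{\mu^\xi}\le64\beta w+32\zeta sw/m.\tag{A3}$$

*One ring.* Let $P^\xi$ be the law of its middle contour under $\mu^\xi$. Let $Q$ be the product of the $Q_j$ in the ring and, at the remaining sites $x$ of the contour, the laws $\pi_x\propto e^{\beta h_x\sigma_x}$.

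Every conditional law of a single spin lies within a factor $e^{\pm8\beta}$ of $\pi_x$. Thus each remaining site adds at most $8\beta$ to $\mathrm{KL}(Q\|P^\xi)$. It also follows that the log-ratio of $Q_j$ and $\mu(\cdot\mid\sigma_{\text{frame}})$ is at most $16\beta m$ in absolute value. Their symmetrized relative entropy is therefore at most $32\beta m\phi_j$.

Given the frames, the $\Delta_j$ are independent. Convexity of relative entropy gives

$$\mathrm{KL}(Q\|P^\xi)\le512\beta rw/m+32\beta m\sum_{j\in\text{ring}}\langle\phi_j\rangle_{\mu^\xi}.\tag{A4}$$

The middle contour separates $\Gamma$ from $\Gamma'$. Hence, for each of its configurations $y$,

$$\frac{K(\omega,\tau)K(\omega',\tau')}{K(\omega,\tau')K(\omega',\tau)}=\frac{P^{\omega\tau'}(y)\,P^{\omega'\tau}(y)}{P^{\omega\tau}(y)\,P^{\omega'\tau'}(y)} .$$

Averaging the logarithm over $y\sim Q$ bounds it by $\mathrm{KL}(Q\|P^{\omega\tau})+\mathrm{KL}(Q\|P^{\omega'\tau'})$. Now average (A4) over the $s$ rings and use (A3):

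$$\mathbb E\,\chi(\Gamma,\Gamma')\le Cw\,(r/m+m/s+\zeta).$$

For large $r$, this is at most $\delta w/2$.

With $r$ fixed, $\chi$ is a function of $O(w)$ independent variables. Changing a coupling changes $\chi$ by at most $8\beta$. Changing a field $h_x$ changes it by at most $32\beta$, because $\log K$ is within $4\beta$ of its value with $x$ deleted plus $\log(2\cosh\beta h_x)$, and this last term cancels in $\chi$. The bounded differences inequality [22] proves (A1).

### 2. The full annulus

Let $\Gamma_0,\Gamma_5$ be the inner and outer contours of the annulus of $b$, and let $\mu$ be its free measure. For large $w$, place one thin annulus $(\Gamma_1,\Gamma_2)$ within distance $w/4$ of $b$. Place another, $(\Gamma_3,\Gamma_4)$, beyond distance $3w/4$. The spins on $\Gamma_0,\dots,\Gamma_5$ form a Markov chain.

Let $\mu_{ij}$ be the joint law on $\Gamma_i$ and $\Gamma_j$, and put $G_{ij}=\mu_{ij}/(\mu_i\otimes\mu_j)$. Summing the cross-ratio bound over $\omega'$ and $\tau'$ gives $G_{ij}\le e^{\chi(\Gamma_i,\Gamma_j)}$.

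Take $\delta=\gamma/40$. By (A1) and the Markov property, $G_{02}$ and $G_{35}$ are at most $e^{\delta w}$, except with probability $2e^{-c_\delta w}$. The Markov property also gives

$$G_{05}(\omega,\tau)-1=\sum_{x,y}\mu_2(x)\mu_3(y)\,G_{02}(\omega,x)\,[G_{23}(x,y)-1]\,G_{35}(y,\tau).$$

Outside the exceptional event, it follows that

$$\max|G_{05}-1|\le2e^{\gamma w/20}\,\|\mu_{23}-\mu_2\otimes\mu_3\| .$$

Deleting the contour at distance $\lfloor w/2\rfloor$ from $b$ makes $\Gamma_2$ and $\Gamma_3$ independent. That contour is at distance at least $w/5$ from both. By (D) and the triangle inequality,

$$\mathbb E\|\mu_{23}-\mu_2\otimes\mu_3\|\le48wAe^{-\gamma w/5}.$$

By Markov's inequality, this distance is at most $e^{-\gamma w/10}$, except with probability $48wAe^{-\gamma w/10}$.

The matrices $G_{05}$ and $K$ have the same cross-ratios. Hence $\chi(\Gamma_0,\Gamma_5)\le10e^{-\gamma w/20}$ outside an event of probability exponentially small in $w$. This proves Proposition 2. ∎
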